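\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sgn}{Sgn}

\newcommand{\scp}[2]{\left\langle #1\,\middle|\,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bigO}{\mathcal{O}}

\title{Convergence rates for Tikhonov regularization with sparsity
  constraints from a single subgradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This note gives a short proof of Lorenz's convergence rate theorem for
  Tikhonov regularization with a weighted $\ell^1$ penalty. We choose a
  subgradient of the penalty according to the signs of the error. Its
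  subgradient inequality already contains the full norm of the error, and
  completing a square ends the proof. No residual estimate and no separate
  bounds on and off the support are needed. The argument yields the known
  rate $\delta$, and in particular the rate $\sqrt{\delta}$ of the original
  theorem.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We are concerned with the error made by sparsity regularization of a linear
ill-posed problem. Let $K:\ell^2\to Y$ be a bounded linear operator into a
real Hilbert space. An unknown sequence $u^+\in\ell^2$ is to be recovered from
data $g^\delta$ with $\norm{Ku^+-g^\delta}_Y\leq\delta$. Typically $u^+$ is the
coefficient sequence of a function in a basis or frame, and $K$ is a forward
operator composed with the synthesis operator. Following Daubechies, Defrise
and De~Mol~\cite{DDD}, one approximates $u^+$ by a minimizer
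$u^{\alpha,\delta}\in\ell^2$ of
\begin{equation}
  \label{eq:functional}
  \Psi(u)=\norm{Ku-g^\delta}_Y^2+\alpha J(u),
  \qquad J(u)=\sum_k w_k|u_k|^p .
\end{equation}
Throughout, $\alpha,\delta>0$, $1\leq p\leq2$ and $w_k\geq w_0>0$.

The main theorem of Lorenz~\cite[Theorem~4.3]{Lorenz} concerns $p=1$. It
assumes that $u^+$ is finitely supported, that $K$ is injective on sequences
with finite support, and that $w\sgn(u^+)$ lies in the range of $K^*$. Its
conclusion is $\norm{u^{\alpha,\delta}-u^+}_1=\bigO(\sqrt\delta)$ for
$\alpha=\delta$. The proof there combines a convergence theorem
from~\cite{DDD} with a local lower bound for a Bregman-Taylor distance.
Grasmair, Haltmeier and Scherzer improved the rate to
$\bigO(\delta)$~\cite{GHS08} and found necessary and sufficient conditions for
it~\cite{GHS11}. Their argument in~\cite{GHS11} is the simplest earlier one
that we know. It bounds the residual and the Bregman distance, and then uses
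these to bound the error first off and then on the support; see
also~\cite{EH,FPVDS}. Other approaches pass through variational source
conditions~\cite{BFH,FHV,FG} or, in finite dimensions, through sharp
minima~\cite{FNT}.

We replace this chain of estimates by the choice of one subgradient. The rates
themselves are known, and our contribution is only the proof. It builds on the
computation of Burger and Osher~\cite{BO} and on source elements that
interpolate the signs of the error, as used by Flemming, Hofmann and
Veseli\'c~\cite{FHV}. No result from the literature is used without proof.

Section~\ref{sec:preliminary} contains the completion of the square.
Section~\ref{sec:p>1} applies it in the standard way to $1<p\leq2$, so that
the other rate theorem of~\cite{Lorenz} is covered too.
Section~\ref{sec:p=1}, which is independent of Section~\ref{sec:p>1}, proves
the main theorem and compares the proof with earlier ones. We close with a
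short summary.

\paragraph{Notation.}
Products, powers and signs of sequences are taken entry by entry, and
$\sgn(0)=0$. We set $\Sgn(t)=\{\sgn(t)\}$ for $t\neq0$ and $\Sgn(0)=[-1,1]$.
The unit sequences are $e_k$, and $\norm{u}_{1,w}=\sum_k w_k|u_k|$. Inner
products are written $\scp{\cdot}{\cdot}$, and $K^*:Y\to\ell^2$ is the
adjoint, so that $(K^*y)_k=\scp{y}{Ke_k}$. By $\alpha\sim\delta$ we mean that
$\alpha/\delta$ stays between two positive constants as $\delta\to0$.

\section{A preliminary result}
\label{sec:preliminary}

Suppose that $J(u^+)<\infty$. Any minimizer $u$ of $\Psi$ satisfies
$\Psi(u)\leq\Psi(u^+)$, and in particular $J(u)<\infty$. This comparison is
all that we use about minimizers. The following consequence is in essence the
computation of Burger and Osher~\cite{BO}.

\begin{lemma}
  \label{lem:square}
  Let $J(u^+)<\infty$ and let $u$ minimize $\Psi$. If $\eta\in Y$ and
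  $E\in\R$ satisfy
  \begin{equation}
    \label{eq:hypothesis}
    J(u)-J(u^+)\geq\scp{\eta}{K(u-u^+)}+E,
  \end{equation}
  then
  \[
    \norm{Ku-g^\delta+\tfrac{\alpha}{2}\eta}_Y^2+\alpha E
    \leq\bigl(\delta+\tfrac{\alpha}{2}\norm{\eta}_Y\bigr)^2 .
  \]
\end{lemma}
\begin{proof}
  Put $r=Ku-g^\delta$ and $r^+=Ku^+-g^\delta$. Inserting
  \eqref{eq:hypothesis} into $\Psi(u)\leq\Psi(u^+)$ gives
  \[
    \norm{r}_Y^2+\alpha\scp{\eta}{r}+\alpha E
    \leq\norm{r^+}_Y^2+\alpha\scp{\eta}{r^+}.
  \]
  Add $\alpha^2\norm{\eta}_Y^2/4$ to both sides and use
  $\norm{r^+}_Y\leq\delta$.
\end{proof}

Inequality~\eqref{eq:hypothesis} is required at the single point $u$ only.
We are therefore free to let $\eta$ depend on $u$.

\section{Regularization with $1<p\leq2$}
\label{sec:p>1}

For $p>1$ this freedom is not needed, since the curvature of the penalty
supplies the term $E$. The next statement is \cite[Theorem~3.1]{Lorenz}, and
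the proof is the usual one.

\begin{theorem}
  \label{thm:p>1}
  Let $1<p\leq2$ and suppose that $w\sgn(u^+)|u^+|^{p-1}=K^*\theta$ for some
  $\theta\in Y$. For $\alpha\sim\delta$ and $\delta\to0$, the minimizers of
  $\Psi$ satisfy
  \[
    \norm{Ku^{\alpha,\delta}-g^\delta}_Y=\bigO(\delta),
    \qquad
    \sum_k w_k|u^{\alpha,\delta}_k-u^+_k|^2=\bigO(\delta).
  \]
\end{theorem}
\begin{proof}
  Write $u=u^{\alpha,\delta}$ and $h=u-u^+$. We have
  $J(u^+)=\scp{K^*\theta}{u^+}<\infty$ and $J(u)\leq J(u^+)+\delta^2/\alpha$.
  Hence, for small $\delta$, all $u_k$ and $u_k^+$ lie in a fixed interval
  $[-M,M]$ with $M>0$. Let $\kappa=p(p-1)M^{p-2}/2$. The $C^1$ function
  $|t|^p-\kappa t^2$ has a nonnegative second derivative for $0<|t|\leq M$,
  so it is convex on $[-M,M]$. Comparing it with its tangent at $u_k^+$ gives
  \[
    |u_k|^p-|u_k^+|^p\geq p\sgn(u_k^+)|u_k^+|^{p-1}h_k+\kappa h_k^2 .
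  \]
  Multiplying by $w_k$ and summing, we obtain \eqref{eq:hypothesis} with
  $\eta=p\theta$ and $E=\kappa\sum_k w_kh_k^2$. Both claims follow from
  Lemma~\ref{lem:square}.
\end{proof}

\section{Regularization with $p=1$}
\label{sec:p=1}

For $p=1$ the penalty has no curvature, but it has many subgradients at
$u^+$: off the support, the $k$-th entry may be anything in $[-w_k,w_k]$. We
use this room to find a subgradient that is the sum of an element of the range
of $K^*$ and a positive multiple of $w\sgn(u-u^+)$. When it is paired with
$u-u^+$, the first summand gives the inner product in~\eqref{eq:hypothesis}
and the second gives the norm of the error.

The hypothesis on the operator goes back to Bredies and Lorenz~\cite{BL}.

\begin{definition}
  The operator $K$ has the \emph{finite basis injectivity} (FBI) property if
  the vectors $Ke_k$, $k\in I$, are linearly independent for every finite
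  index set $I$.
\end{definition}

We need this for one set $I$ only. The following theorem contains
\cite[Theorem~4.3]{Lorenz}.

\begin{theorem}
  \label{thm:main}
  Let $p=1$ and let $u^+$ have finite support $I$. Assume that the vectors
  $Ke_k$, $k\in I$, are linearly independent, as they are under the FBI
  property, and that
  \begin{equation}
    \label{eq:source}
    w\sgn(u^+)=K^*\theta\quad\text{for some }\theta\in Y .
  \end{equation}
  Then there are constants $\varepsilon>0$ and $\rho\geq0$, depending only on
  $K$, $w$, $I$ and $\theta$, such that for all $\alpha,\delta>0$ every
  minimizer of $\Psi$ satisfies
  \begin{equation}
    \label{eq:main}
    w_0\norm{u^{\alpha,\delta}-u^+}_1
    \leq\norm{u^{\alpha,\delta}-u^+}_{1,w}
    \leq\frac{(\delta+\alpha\rho)^2}{\varepsilon\alpha}.
  \end{equation}
  In particular, for $\alpha\sim\delta$ and $\delta\to0$ the error
  $\norm{u^{\alpha,\delta}-u^+}_1$ is $\bigO(\delta)$, and hence
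  $\bigO(\sqrt\delta)$.
\end{theorem}
\begin{proof}
  Write $u=u^{\alpha,\delta}$, $h=u-u^+$ and $s=w\sgn(h)$. By linear
  independence, the span of the $Ke_k$, $k\in I$, contains exactly one $y$
  with $(K^*y)_k=s_k$ for all $k\in I$. There are only finitely many sign
  patterns on $I$, so $\norm{y}_Y\leq c$ with $c$ depending only on $K$, $w$
  and $I$. Put $\varepsilon=(1+c\norm{K}/w_0)^{-1}$ and
  \begin{equation}
    \label{eq:xi}
    \xi=K^*\theta+\varepsilon\,(s-K^*y).
  \end{equation}
  For $k\in I$ the second term vanishes, so $\xi_k=w_k\sgn(u_k^+)$. For
  $k\notin I$ the first term vanishes, so
  $|\xi_k|\leq\varepsilon(w_k+c\norm{K})\leq w_k$. In both cases
  $w_k|u_k|-w_k|u_k^+|\geq\xi_kh_k$, and summation gives
  \[
    J(u)-J(u^+)\geq\scp{\theta-\varepsilon y}{Kh}+\varepsilon\norm{h}_{1,w}.
  \]
  Lemma~\ref{lem:square} now yields \eqref{eq:main} with
  $\rho=(\norm{\theta}_Y+c)/2$.
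\end{proof}

The proof is complete at this point. The remarks below concern the constants,
a weaker hypothesis, and the relation to earlier work.

\begin{remark}[Size of the constants]
  Let $I\neq\emptyset$, let $G=(\scp{Ke_j}{Ke_k})_{j,k\in I}$ be the Gram
  matrix, and let $\sigma^2$ be its smallest eigenvalue. With
  $s_I=(s_k)_{k\in I}$ we have $\norm{y}_Y^2=s_I^{T}G^{-1}s_I$. One may
  therefore take $c=\sigma^{-1}(\sum_{k\in I}w_k^2)^{1/2}$. For $I=\emptyset$
  one has $y=0$ and may take $c=0$. In contrast to the estimate
  in~\cite{Lorenz}, the bound \eqref{eq:main} requires neither $\alpha<1$ nor
  an a~priori bound on the error.
\end{remark}

\begin{remark}[The general source condition]
  Replace \eqref{eq:source} by $K^*\theta\in w\Sgn(u^+)$, and let $I$ now
  denote the set $\{k:|(K^*\theta)_k|=w_k\}$, which contains the support of
  $u^+$. Since $(K^*\theta)_k/w_k\to0$, this set is finite and
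  $\mu=\sup_{k\notin I}|(K^*\theta)_k|/w_k<1$. If the $Ke_k$, $k\in I$, are
  linearly independent, the proof goes through with $(1-\mu)\varepsilon$ in
  place of $\varepsilon$. Indeed, $\xi_k=(K^*\theta)_k\in w_k\Sgn(u_k^+)$ on
  $I$, and $|\xi_k|\leq\mu w_k+(1-\mu)w_k$ off $I$. In the present setting
  this recovers the linear rate of~\cite{GHS08,GHS11}.
\end{remark}

\begin{remark}[The proof of Grasmair, Haltmeier and Scherzer~\cite{GHS11}]
  That proof, of which \cite[Section~2.1]{EH} gives a compact account, keeps
  the subgradient $K^*\theta$ fixed. It combines four estimates:
  \begin{enumerate}
  \item a bound for the residual, and hence for $\norm{Kh}_Y$;
  \item a bound for the Bregman distance;
  \item a bound for the part of $h$ off $I$ by the Bregman distance;
  \item a bound for the part of $h$ on $I$ by $\norm{Kh}_Y$ and the part off
    $I$, obtained by inverting $K$ on $I$.
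  \end{enumerate}
  The proof above keeps only the computation behind the second estimate. The
  first is not needed, because the squared norm in Lemma~\ref{lem:square} is
  simply dropped. The third and fourth are replaced by their dual
  counterpart, the entrywise check that \eqref{eq:xi} is a subgradient. Thus
  the error is never decomposed, and there are no partial bounds to assemble.
\end{remark}

\begin{remark}[Source elements that depend on the error]
  An element $y$ for which $K^*y$ interpolates the signs of the error on a
  finite set appears in \cite[Theorem~2.2]{FHV}, which extends~\cite{BFH},
  and again in~\cite{FG}. In the unweighted setting of those papers,
  $|(K^*y)_k|$ has to stay below a constant less than one off that set. The
  element then serves to bound one part of the error on the way to a
  variational source condition. Here $K^*y$ need not be small anywhere, since
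  it is scaled by $\varepsilon$ and absorbed into the subgradient. Choosing a
  subgradient to suit the direction of the error is also the idea behind the
  sparsity equation of Lecu\'e and Mendelson~\cite{LM}. Finally,
  \eqref{eq:xi} can be read as an explicit dual certificate for the sharpness
  of $u^+$ as a minimizer of $J$ subject to $Ku=Ku^+$. Sharpness is the
  hypothesis from which Fadili, Nghia and Tran~\cite{FNT} derive linear rates
  in finite dimensions.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

Both rate theorems of~\cite{Lorenz} follow from one subgradient inequality and
one completed square. For $1<p\leq2$ the error term in that inequality comes
from the curvature of the penalty. For $p=1$ it comes from the choice of the
subgradient~\eqref{eq:xi}, which requires only the solution of a finite linear
system. This gives the linear rate in the weighted $\ell^1$ norm, with
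explicit constants and under the original hypotheses.

\end{document}
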